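\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{fact}{Fact}
\newtheorem{lm}{Lemma}
\newtheorem{tm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\M}{\mathcal{M}}
\newcommand{\Mt}{\widetilde{\mathcal{M}}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Nil}{\mathrm{Nil}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gr}{gr}

\title{Symmetry restriction without global symmetry:\\ the exact cosmological sectors of gravity on a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Symmetry restriction, as developed by Kami\'nski and Liegener, reduces gravity on a graph to a few degrees of freedom when a large group acts on the graph. We extend it to symmetries that act only on the universal cover, and prove a converse: at regular points, every submanifold preserved by all local covariant Hamiltonians is made up of such symmetric sectors, taken at fixed values of the Gauss constraint. We then determine which closed oriented three-manifolds carry sectors of bounded dimension, with non-vanishing fluxes, on arbitrarily fine cell complexes of bounded local complexity. They are exactly the flat and the Nil manifolds, while global symmetries reach only the three-torus. Finally, we realise the Bianchi II model as an exact sector of Thiemann's constraint on arbitrarily fine lattices, compute its Hamiltonian in closed form, and prove that its trajectories converge to those of general relativity.
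\end{abstract}

\section{Introduction}

Most of what is known about the dynamics of discretised general relativity comes from symmetric configurations. To use them, one has to know that the evolution of the small symmetric system is an evolution of the full one. Kami\'nski and Liegener \cite{KL} gave a sufficient condition. If the fixed set of a group of symplectomorphisms is a symplectic submanifold, then every invariant Hamiltonian preserves it, and the flow on it is generated by the restricted Hamiltonian. This is a Hamiltonian counterpart of the principle of symmetric criticality \cite{Palais,FT}. For Thiemann's constraint \cite{QSD} on cubic lattices in the torus, it yields exact Bianchi I and flat isotropic sectors, the latter with the Hamiltonian of \cite{DL,HL}. These sectors keep their dimension when the lattice is refined, which is what makes them discrete cosmological models.

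Spatial curvature is harder to accommodate. The problem of finding suitable graphs for closed universes or black holes was left open in \cite{KL}; see \cite{LW} for an effective model with $k=+1$. Liegener, Rastgoo and Roberts \cite{LRR} have recently applied the theorem of \cite{KL} to spherical lattices, again with a group acting globally on the graph. Homogeneous graphs for Bianchi IX have been studied in connection with quantum gauge fixing conditions \cite{BMP}, and the loop quantisation of Bianchi II in \cite{AWE} starts from the continuum reduced model. Two questions remain. Is symmetry the only source of exact sectors? And which spatial manifolds have exact sectors of bounded dimension on arbitrarily fine lattices?

We answer both for sectors that do not depend on the regularisation of the scalar constraint. Symmetry is the only source, provided that one includes \emph{hidden} symmetries, which act on the universal cover but not on the graph. Sectors of bounded dimension then exist precisely on flat and Nil manifolds. On a Nil manifold the hidden symmetries are indispensable. They give, to our knowledge, the first exact lattice Bianchi II model.

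Several ideas come from other fields. Invariant subspaces caused by coverings of graphs, together with a converse, are known for coupled cell networks \cite{GST,ADM}. For proper group actions, the span of all invariant Hamiltonian vector fields was determined by Ortega and Ratiu \cite{OR}; Theorem \ref{thm:converse} is a version for local Hamiltonians and hidden symmetries. Our combinatorial lemmas follow Dress \cite{Dress} and the local theorem for tilings \cite{DS}, and the growth argument is modelled on the one for expanding maps \cite{Gromov}. Tori are known to be singled out among limits of finite homogeneous metric spaces \cite{Gelander,BFT} and by regular self-covers \cite{vL}. Our classification assumes neither an invariant metric nor a self-map, and its main part does not assume a symmetry at all.

Section \ref{sec:2} proves the restriction theorem for hidden symmetries (Theorem \ref{thm:restriction}) and its converse (Theorem \ref{thm:converse}). Section \ref{sec:3} contains the classification (Theorem \ref{thm:class}), which is our main result. Section \ref{sec:4} constructs the Bianchi II model (Theorem \ref{thm:II}). We use the following notation:

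\medskip
\begin{tabular}{ll}
$\sigma,\ \tilde\sigma,\ \Pi$ & connected oriented 3-manifold, its universal cover, the deck group\\
$X,\ \tilde\gamma,\ \gamma$ & cell complex on $\tilde\sigma$, its dual graph, the quotient graph $\Pi\backslash\tilde\gamma$\\
$\tau_I$ & $-i/2$ times the Pauli matrices, so that $[\tau_I,\tau_J]=\epsilon_{IJK}\tau_K$\\
$\lambda=\kappa\beta/2$ & with $\kappa$ the gravitational coupling and $\beta$ the Immirzi parameter
\end{tabular}

\section{Restriction Theorems for Local Hamiltonians}\label{sec:2}

A lattice Hamiltonian is a sum of local terms, and these make sense on the universal cover even though their sum diverges there. Subsection \ref{s21} sets this up. In subsection \ref{s22} we restrict the dynamics with respect to groups acting on the cover, and in subsection \ref{s23} we show that this accounts for all sectors.

\subsection{Lattices and group action}\label{s21}

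A \emph{lattice} on $\sigma$ is a locally finite, $\Pi$-invariant regular cell decomposition $X$ of $\tilde\sigma$. Regular means that the closed cells are embedded balls. The vertices of $\tilde\gamma$ are the 3-cells and its edges are the 2-cells. By Brouwer's theorem, $\Pi$ acts freely on the set of cells.

A \emph{flag} is a chain of cells of dimensions $0,1,2,3$. It is an ordered tetrahedron of the barycentric subdivision, so the orientation gives it a sign. Let $s_if$ be the unique flag that differs from $f$ exactly in dimension $i$. The involutions $s_0,\dots,s_3$ define a transitive action of $W=\Z_2*\Z_2*\Z_2*\Z_2$ on the flags. An \emph{isomorphism} of lattices is a bijection of cells that preserves incidence and signs. The group $\Aut(X)$ commutes with $W$. Hence it acts freely on flags, and the stabiliser of every cell is finite.

Each unoriented edge carries the phase space $\M_e=T^*SU(2)$ \cite{QSD7,KL}, with holonomy $h(e)$ and flux $P(e)=P^I(e)\tau_I$ subject to
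\begin{equation}
h(e^{-1})=h(e)^{-1},\qquad P(e^{-1})=-h(e)^{-1}P(e)h(e).
\end{equation}
Its symplectic form is
\begin{equation}\label{potential}
\omega_e=d\xi_e,\qquad \xi_e=-2\lambda^{-1}\Tr\big(P(e)\,dh(e)\,h(e)^{-1}\big).
\end{equation}
We put $\omega(\,\cdot\,,\chi_f)=df$ and $\{f,g\}=\chi_f(g)$, so that $\{P^I,h\}=\lambda\tau_Ih$.

Let $\Mt=\prod_{e\in\tilde\gamma}\M_e$. A tangent vector to $\Mt$ is an arbitrary family $Y=(Y_e)$. The group
\begin{equation}
\G=SU(2)^{\{\text{vertices of }\tilde\gamma\}}\rtimes\Aut(X)
\end{equation}
acts on $\Mt$. Automorphisms permute the edges, and a gauge transformation $g$ sends $(h(e),P(e))$ to $(g_{e(0)}h(e)g_{e(1)}^{-1},\,g_{e(0)}P(e)g_{e(0)}^{-1})$. The Gauss constraint is $G(v)=\sum_{e(0)=v}P(e)$. For closed $\sigma$, we identify the usual phase space $(\M_\gamma,\omega_\gamma)$ of the finite graph with the $\Pi$-invariant points of $\Mt$.

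\begin{df}
A \emph{local Hamiltonian} is a family $H=(H_v)_{v\in\tilde\gamma}$ of smooth functions such that, for some $r$, each $H_v$ depends only on the edges within distance $r$ of $v$. It is \emph{$\Phi$-covariant}, for a subgroup $\Phi\subset\G$, if $H_{\phi v}\circ\phi=H_v$ for all $\phi\in\Phi$. It is \emph{admissible} if it is $\G$-covariant.
\end{df}

The equations of motion are defined edge by edge by the finite sums
\begin{equation}\label{eom}
\omega_e(Y_e,\chi_{H,e})=\sum_v dH_v(Y_e)\qquad\text{for all }Y_e .
\end{equation}
For $f$ depending on finitely many edges we set $\{H,f\}=-\{f,H\}=\chi_H(f)$.

\subsection{Invariant submanifolds and hidden symmetry}\label{s22}

For a subgroup $\Phi\subset\G$, let $\Psi$ be its image in $\Aut(X)$ and let
\begin{equation}
\Mb_\Phi=\{m\in\Mt:\ \phi(m)=m\text{ for all }\phi\in\Phi\}.
\end{equation}
If $\Pi\subset\Phi$, we call $\Mb_\Phi\subset\M_\gamma$ a \emph{symmetric sector}. It is \emph{global} if $\Pi$ is normal in $\Psi$, that is, if $\Psi$ descends to the cell complex on $\sigma$. The lattice sectors of \cite{KL} are global. In general $\Phi$ does not act on $\M_\gamma$.

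\begin{tm}[Restriction by Hidden Symmetries]\label{thm:restriction}
Let $\Phi\subset\G$ have finitely many orbits of edges, with $\Mb_\Phi\neq\emptyset$, and let $H$ be a $\Phi$-covariant local Hamiltonian. Define on $\Mb_\Phi$
\begin{equation}\label{weights}
\overline\omega=\sum_{[e]}\frac{\omega_e}{|\Psi_e|},\qquad \overline H=\sum_{[v]}\frac{H_v}{|\Psi_v|},
\end{equation}
where the sums run over orbits of unoriented edges and of vertices, and $\Psi_e,\Psi_v$ are the stabilisers. Then each component of $(\Mb_\Phi,\overline\omega)$ is a finite dimensional symplectic manifold. The field $\chi_H$ is tangent to it and equals the Hamiltonian vector field of $\overline H$.

If $\sigma$ is closed and $\Pi\subset\Phi$, then $\omega_\gamma$ and $H_\gamma=\sum_{v\in\gamma}H_v$ restrict to $[\Psi:\Pi]\,\overline\omega$ and $[\Psi:\Pi]\,\overline H$. In this case the flow of $H_\gamma$ on $\M_\gamma$ preserves $\Mb_\Phi$ and agrees there with the flow of the restricted system.
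\end{tm}

\begin{proof}
An invariant configuration is determined by its values on one edge $e$ from each orbit. These values are only required to be fixed by the stabilisers $\Phi_e$. The group $\Phi_e$ acts on $\M_e$ through a subgroup of the compact group $SU(2)^2\rtimes\Z_2$, and the closure of that subgroup has the same fixed points. The fixed set of a compact group of symplectomorphisms is a closed symplectic submanifold, whose tangent vectors are the invariant vectors. (Linearise the action and average; compare \cite{KL}.) Thus $\Mb_\Phi$ is a finite product of symplectic manifolds, $\overline\omega$ is symplectic, and $T_m\Mb_\Phi$ consists of the $\Phi$-invariant families.

By (\ref{eom}) and covariance, $\chi_H$ is $\Phi$-equivariant, so it is tangent to $\Mb_\Phi$. For $Y\in T_m\Mb_\Phi$, the number $T(v,e)=dH_v(Y_e)$ depends only on the $\Psi$-orbit of the pair $(v,e)$, and it vanishes on all but finitely many orbits. Counting these orbits in two ways gives
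\begin{equation}
\overline\omega(Y,\chi_H)=\sum_{[e]}\frac{1}{|\Psi_e|}\sum_vT(v,e)=\sum_{[(v,e)]}\frac{T(v,e)}{|\Psi_v\cap\Psi_e|}=\sum_{[v]}\frac1{|\Psi_v|}\sum_eT(v,e)=d\overline H(Y).
\end{equation}

Now let $\sigma$ be closed. The case $\Phi=\Pi$ shows that $\chi_H$ is the Hamiltonian vector field of $H_\gamma$ on $\M_\gamma$. For $\Phi\supset\Pi$ the index $[\Psi:\Pi]$ is finite, because $\Psi$ acts freely on flags and $\Pi$ has finitely many orbits of flags. As $\Pi$ acts freely on cells, the $\Psi$-orbit of $e$ projects to $[\Psi:\Pi]/|\Psi_e|$ edges of $\gamma$, and likewise for vertices. This gives the remaining claims.
\end{proof}

The proof uses smoothness of the $H_v$ only near the configurations considered. It also shows that a bracket $\{H,f\}$ with arbitrary $f$ can be evaluated on $\Mb_\Phi$ after restricting both functions.

\begin{remark}
The first part of the theorem applies to non-compact $\sigma$, where the total symplectic form diverges. For closed $\sigma$, the group $\Psi$ acts on a finite cover of the complex, so for a single lattice the theorem is close to that of \cite{KL} applied on this cover. However, the cover depends on the lattice. Theorem \ref{thm:class} will show that for Nil manifolds no fixed cover suffices.
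\end{remark}

\subsection{Universal submanifolds}\label{s23}

From now on $\sigma$ is closed. A single Hamiltonian has many invariant submanifolds, for instance those swept out by its flow from a small transversal. The sectors of interest are those which, like the ones in \cite{KL}, do not depend on the regularisation.

\begin{df}
A submanifold $S\subset\M_\gamma$ is \emph{universal} if $\chi_H$ is tangent to $S$ for every admissible $H$.
\end{df}

Adding an admissible Hamiltonian to a regularised constraint, with a coefficient that tends to zero fast enough under refinement, changes neither its covariance nor its continuum limit. A submanifold preserved by all local covariant regularisations is therefore universal.

Call $m\in\M_\gamma$ \emph{regular} if at every vertex the outgoing fluxes span at least a plane. Let $\Phi_m\supset\Pi$ be the stabiliser of $m$ in $\G$, and put
\begin{equation}
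L_m=\{m'\in\Mb_{\Phi_m}:\ G(m')=G(m)\}.
\end{equation}
We write $\rho(\zeta)$ for the infinitesimal gauge transformation at $m$ with parameter $\zeta(v)\in\mathfrak{su}(2)$. Regularity says that for each $v$ the map
\begin{equation}\label{inj}
\zeta(v)\longmapsto\big([\zeta(v),P(e)]\big)_{e(0)=v}
\end{equation}
is injective.

\begin{lm}\label{lem:span}
Let $m$ be regular, and let $Y\in T_m\Mb_{\Phi_m}$ satisfy $dG(Y)=0$. Then $Y=\chi_H(m)$ for an admissible $H$.
\end{lm}

\begin{proof}
Put $\alpha_e=\omega_e(\,\cdot\,,Y_e)$. We first split $\sum_e\alpha_e$ into gauge invariant pieces of finite support. Since $dG(Y)=0$, we have $\sum_e\alpha_e(\rho(\zeta))=0$ for finitely supported $\zeta$. For a tangent vector $Z$, define $(AZ)(v)\in\mathfrak{su}(2)$ by applying the orthogonal left inverse of (\ref{inj}) to the variations along $Z$ of the fluxes leaving $v$. Then $A\rho(\zeta)=\zeta$, and $A$ is $\Phi_m$-equivariant. The covectors
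\begin{equation}
\eta_e(Z)=\alpha_e\big(Z-\rho(AZ)\big)
\end{equation}
annihilate all gauge directions and are permuted by $\Phi_m$. Each $\eta_e$ involves only edges sharing a vertex with $e$. For finitely supported $Z$,
\begin{equation}\label{split}
\sum_e\eta_e(Z)=\sum_e\alpha_e(Z).
\end{equation}

Next we integrate these pieces. Fix $e$, and let $\G_e$ be its stabiliser in $\G$, which is compact in the product topology. Let $\M_R$ be the product of the $\M_{e'}$ over the edges within distance $R$ of $e$, where edges sharing a vertex have distance one. Let $m_R\in\M_R$ be the projection of $m$. The group $\G_e$ acts on $\M_R$ through a compact Lie group. We claim that for large $R$:
\begin{enumerate}
\item[(i)] the stabiliser of $m_R$ in $\G_e$ preserves $\eta_e$;
\item[(ii)] if $\phi\in\G$ and $\phi e\notin\Phi_me$, then $(\phi^{-1}m)_R\notin\G_em_R$.
\end{enumerate}
For (i), these stabilisers form a decreasing sequence of compact groups with intersection $\G_e\cap\Phi_m$. Their images in the compact Lie group acting on $\M_1$ form a descending chain of closed subgroups, which is eventually constant. By compactness its final value is the image of $\G_e\cap\Phi_m$, and this group preserves $\eta_e$.

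For (ii), note that $\phi^{-1}m\notin\G_em$. Otherwise $\phi g\in\Phi_m$ for some $g\in\G_e$, and then $\phi e\in\Phi_me$. So the decreasing compact sets $\{g\in\G_e:(gm)_R=(\phi^{-1}m)_R\}$ have empty intersection, and one of them is empty. The $\G_e$-orbit of $\phi^{-1}m$ depends only on the image of $\phi e$ in $\gamma$. Thus only finitely many orbits occur, and one $R$ serves for all of them.

By (i), $\eta_e$ is a linear function on the normal space to the orbit $\G_em_R$ that is invariant under the stabiliser. The slice theorem and an invariant cutoff give a smooth $\G_e$-invariant function $k$ on $\M_R$ with $dk(m_R)=\eta_e$. By (ii) we can make $k$ vanish near the finitely many orbits listed there. Set $k_{\phi e}=k\circ\phi^{-1}$ for $\phi\in\G$, and $k_{e'}=0$ for $e'\notin\G e$. At $m$ we have $dk_{e'}=\eta_{e'}$ if $e'\in\Phi_me$, and $dk_{e'}=0$ otherwise. The family $\frac12\sum_{e'\ni v}k_{e'}$ is admissible. Let $H$ be the sum of these families over one edge $e$ from each $\Phi_m$-orbit. Then (\ref{eom}) and (\ref{split}) give $\chi_H(m)=Y$.
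\end{proof}

\begin{tm}[Converse of Symmetry Restriction]\label{thm:converse}
If $m$ is regular, then $L_m$ is a manifold near $m$ and
\begin{equation}\label{span}
T_mL_m=\{\chi_H(m):\ H\text{ admissible}\}.
\end{equation}
A submanifold $S$ consisting of regular points is universal if and only if, for every $m\in S$, it contains a neighbourhood of $m$ in $L_m$.
\end{tm}

\begin{proof}
The Gauss constraint maps $\Mb_{\Phi_m}$ to the finite dimensional space of $\Phi_m$-invariant parameters $\zeta$. Suppose that such a $\zeta$ is orthogonal to $dG(T_m\Mb_{\Phi_m})$. Then $\rho(\zeta)$ is both tangent and symplectically orthogonal to $\Mb_{\Phi_m}$. So $\rho(\zeta)=0$, and $\zeta=0$ by (\ref{inj}). Hence this map is a submersion at $m$, and $L_m$ is a manifold near $m$ with tangent space $T_m\Mb_{\Phi_m}\cap\ker dG$.

Admissible flows preserve $\Mb_{\Phi_m}$ by Theorem \ref{thm:restriction}, and they conserve $G$ by gauge invariance. So they preserve $L_m$. Together with Lemma \ref{lem:span} this proves (\ref{span}), which shows that the condition on $S$ is sufficient.

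Conversely, let $S$ be universal. Choose admissible $H_1,\dots,H_d$ whose vector fields form a basis of $T_mL_m$. The composition of their flows for small times $t_1,\dots,t_d$, applied to $m$, stays in $S$. By the inverse function theorem it fills a neighbourhood of $m$ in $L_m$.
\end{proof}

\section{Application to Arbitrarily Fine Lattices}\label{sec:3}

We now ask when universal submanifolds can stay small under refinement. Subsection \ref{s31} turns a bound on their dimension into a bound on the combinatorics of the lattice. Subsection \ref{s32} deduces the topology of $\sigma$, and subsection \ref{s33} identifies the compatible continuum data.

Fix a Riemannian metric on $\sigma$. The \emph{mesh} of $X$ is the largest diameter of a cell in $\tilde\sigma$. Its \emph{complexity} is the largest number of flags containing one cell.

\begin{df}
A \emph{refinable minisuperspace} on $\sigma$ is a sequence of lattices $X_n$ and universal submanifolds $S_n\subset\M_{\gamma_n}$ such that, for some integers $B$ and $D$:
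\begin{enumerate}
\item the meshes $\varepsilon_n$ tend to zero and the complexities are at most $B$;
\item $\dim S_n\le D$, and $S_n$ contains a point at which no flux vanishes.
\end{enumerate}
It is \emph{global} if each $S_n$ is an open subset of a global symmetric sector.
\end{df}

The definition does not depend on the metric, and it puts no condition on the shape of the cells. Some condition on the fluxes is needed, since the point $h=1$, $P=0$ is universal on every lattice.

\subsection{From the dimension to the number of orbits}\label{s31}

Let $m_{ij}(f)\le B$ be the least $m>0$ with $(s_is_j)^mf=f$. The \emph{label} $\ell(f)$ consists of these numbers and the sign of $f$. The \emph{type} of $f$ is the function $w\mapsto\ell(wf)$ on $W$. Its \emph{$r$-type} is the restriction of this function to words of length at most $r$. The next lemma is essentially the theorem of Dress \cite{Dress}.

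\begin{lm}\label{lem:type}
If flags $f$ of $X$ and $f'$ of $X'$ have the same type, then some isomorphism $X\to X'$ sends $f$ to $f'$. Up to isomorphism, only finitely many $X$ have complexity at most $B$ and at most a given number of $\Aut(X)$-orbits of flags.
\end{lm}

\begin{proof}
The barycentric subdivision triangulates a 3-manifold, so the links of its vertices are spheres and the links of its edges are circles. The 1-skeleton of its dual complex is the graph joining each flag $f$ to the $s_if$. The fundamental group of this graph is the stabiliser $W_f$. The dual 2-cells are attached along the cycles $(s_is_j)^{m_{ij}}$. Since $\tilde\sigma$ is simply connected, $W_f$ is generated by the elements
\begin{equation}
w^{-1}(s_is_j)^{m_{ij}(wf)}w,\qquad w\in W .
\end{equation}
So the type determines $W_f$, and $wf\mapsto wf'$ is a well defined, sign preserving, $W$-equivariant bijection. The $i$-cells are the orbits of $\langle s_j:j\ne i\rangle$, and two cells are incident when these orbits meet. The bijection is therefore induced by an isomorphism.

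The finite $W$-set $\Aut(X)\backslash\{\text{flags}\}$, with its labels, determines the types of all flags. There are finitely many such sets with bounded size and bounded labels.
\end{proof}

\begin{lm}\label{lem:orbits}
Let $X$ have complexity at most $B$. Let $S$ be a universal submanifold of dimension at most $D$ that contains a point $m$ with no vanishing flux. Then $\Aut(X)$ has at most $BD$ orbits of flags. If $S$ is open in a symmetric sector $\Mb_\Phi$, then $\Psi$ has at most $D$ orbits of edges and at most $BD$ orbits of flags.
\end{lm}

\begin{proof}
The Hamiltonian vector fields of the functions $|P(e)|^2$, $e\in\gamma$, are non-zero at $m$ and lie in different factors. Hence they are linearly independent. For each $r$-type $t$ that occurs in $X$, consider the admissible Hamiltonian
\begin{equation}\label{test}
H^t_v=\sum_{f\ni v,\ f\text{ of $r$-type }t}|P(e_f)|^2,\qquad H^t_\gamma=\sum_{e\in\gamma}n_{te}|P(e)|^2 .
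\end{equation}
Here $e_f$ is the 2-cell of $f$, and $n_{te}$ counts the flags of $r$-type $t$ that contain a given lift of $e$. Universality implies that the matrix $(n_{te})$ has rank at most $D$. It has no zero row, so the supports of a basis of its columns cover all rows. Each column has at most $B$ non-zero entries. The number $N_r$ of $r$-types is therefore at most $BD$.

Take $r=BD$. Then $1\le N_0\le\dots\le N_r\le r$, so $N_j=N_{j+1}$ for some $j<r$. Flags $f,f'$ of equal $j$-type then have equal $(j+1)$-type, so $s_if$ and $s_if'$ again have equal $j$-type. By induction $f$ and $f'$ have the same type, and by Lemma \ref{lem:type} they lie in one orbit. So there are at most $N_j\le BD$ orbits.

For the last claim, sum $|P(e)|^2$ over one $\Psi$-orbit of edges at a time. These Hamiltonians are $\Phi$-covariant. Their vector fields are independent at $m$ and tangent to $\Mb_\Phi$ by Theorem \ref{thm:restriction}. So there are at most $D$ orbits of edges, and each edge lies in at most $B$ flags.
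\end{proof}

\begin{remark}\label{rem:range}
Universality enters the classification only through the Hamiltonians (\ref{test}) with $r=BD$. They are sums of squared areas, with coefficients that inspect the lattice over a distance independent of the mesh.
\end{remark}

\subsection{Classification of spatial manifolds}\label{s32}

A closed manifold is called flat or Nil if it carries the corresponding Thurston geometry. Its fundamental group is then torsion free and has a subgroup of finite index that is $\Z^3$ or a lattice in the Heisenberg group, respectively. Besides the \v{S}varc--Milnor lemma, we use three published results.

\begin{fact}\label{fact}
(i) A finitely generated group of polynomial growth is virtually nilpotent \cite{Gromov}.
(ii) A closed oriented aspherical 3-manifold with virtually nilpotent fundamental group is flat or Nil. This follows from geometrisation \cite[Ch.~1]{AFW}.
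(iii) Every closed flat or Nil manifold admits a smooth expanding map \cite{ES,LL}.
\end{fact}

\begin{tm}[Classification of Refinable Minisuperspaces]\label{thm:class}
Let $\sigma$ be a closed connected oriented 3-manifold.
\begin{enumerate}
\item[(a)] $\sigma$ admits a refinable minisuperspace if and only if it is flat or Nil.
\item[(b)] $\sigma$ admits a global refinable minisuperspace if and only if it is the 3-torus.
\end{enumerate}
\end{tm}

\begin{proof}
\emph{Existence.} Let $E:\tilde\sigma\to\tilde\sigma$ be a lift of an expanding map, squared if necessary so that it preserves orientation. It is a diffeomorphism with $E\,\Pi E^{-1}\subset\Pi$. Let $X_0$ be the lift of a triangulation of $\sigma$, and put
\begin{equation}
X_n=E^{-n}X_0,\qquad \Phi_n=E^{-n}\,\Pi\,E^n\supset\Pi .
\end{equation}
The group $\Phi_n$ preserves $X_n$, so $X_n$ is a lattice on $\sigma$. Its complexity is that of $X_0$, and its mesh decays exponentially. The sector $\Mb_{\Phi_n}$ is a copy of $\M_{\gamma_0}$ and is universal by Theorem \ref{thm:restriction}. On the torus take $E(x)=2x$. Then $\Phi_n$ is abelian and the sectors are global.

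\medskip
\emph{Necessity in (a).} By Lemmas \ref{lem:orbits} and \ref{lem:type} we may pass to a subsequence in which all $X_n$ are isomorphic to one complex $X$. The isomorphisms give cell preserving homeomorphisms $I_n:X\to\tilde\sigma$. A path of length $R$ in the dual graph of $X$ is sent to a chain of cells of diameter at most $\varepsilon_n(R+1)$.

It follows that the diameter of the image under $I_n$ of any compact subset of $X$ tends to zero. For large $n$ this image lies in a contractible geodesic ball. So every map of a sphere into $X$ is null-homotopic, and $\sigma$ is aspherical.

Fix a vertex $v_0$ of the dual graph of $X$ and a point $o\in\tilde\sigma$. Let $\gr_X(R)$ count the vertices within distance $R$ of $v_0$, and let $\gr_\Pi(R)$ count the $\pi\in\Pi$ with $d(o,\pi o)\le R$. Every 3-cell of $X_n$ is a $\Pi$-translate of one of finitely many cells, say $V_n$ of them. So there is a constant $\delta_n$ with
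\begin{equation}
\gr_X(R)\le V_n\,\gr_\Pi(\varepsilon_nR+\delta_n).
\end{equation}
The group $\Pi$ acts freely and cocompactly both on $\tilde\sigma$ and on the dual graph of $X_1\cong X$. By the \v{S}varc--Milnor lemma there is a constant $L$, independent of $n$, with
\begin{equation}
\gr_\Pi(R)\le\gr_X(LR+L).
\end{equation}
Choose one $n$ with $L\varepsilon_n\le1/3$. Then $\gr_X(R)\le V_n\gr_X(R/2)$ for all large $R$. Iterating, $\gr_X$ is bounded by a polynomial, and hence so is $\gr_\Pi$. Parts (i) and (ii) of Fact \ref{fact} show that $\sigma$ is flat or Nil.

\medskip
\emph{Necessity in (b).} Keep $X$ and $I_n$, and transport $\Pi$ and $\Psi_n$ to subgroups $\Pi_n\trianglelefteq\Psi_n$ of $\Aut(X)$. Let $\iota_n:\Pi_n\to\Pi$ be the resulting isomorphism. By Lemma \ref{lem:orbits}, $\Psi_n$ has index at most $BD$ in $\Aut(X)$. This group is finitely generated, since it contains $\Pi_1$ with finite index. It thus has finitely many subgroups of bounded index, and we may assume that $\Psi_n=\Psi$ for all $n$.

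Write $|g|$ for the graph distance from $v_0$ to $gv_0$, and pick $x_n$ in the cell $I_n(v_0)$. Then
\begin{equation}\label{short}
d\big(x_n,\iota_n(g)x_n\big)\le\varepsilon_n(|g|+1),\qquad g\in\Pi_n .
\end{equation}
By (a), $\Psi$ has a normal subgroup $\Lambda$ of finite index that is either $\Z^3$ or a lattice in the Heisenberg group. The group $\Lambda_n=\Lambda\cap\Pi_n$ is normal in $\Psi$ and has index at most $[\Psi:\Lambda]$ in $\Pi_n$.

Suppose that $\Lambda\cong\Z^3$. For $g\in\Pi_n$ and $a$ in a fixed basis of $\Lambda$, the commutator $gag^{-1}a^{-1}$ lies in $\Pi_n$. It depends only on $a$ and the coset $g\Lambda$, so it belongs to a finite set independent of $n$. Non-trivial deck transformations move every point by at least a fixed positive distance. By (\ref{short}), all these commutators are therefore trivial for large $n$. Thus $\Lambda_n$ is central and of finite index in $\Pi_n$. By Schur's theorem the commutator subgroup of $\Pi_n$ is finite, and it is trivial because $\Pi_n$ is torsion free. So $\Pi\cong\Z^3$, and the flat manifold $\sigma$ is the torus.

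Suppose that $\Lambda$ is a Heisenberg lattice, with centre $Z$. The centre of $\Lambda_n$ is $Z_n=Z\cap\Lambda_n$. Passing to a subsequence, we may assume that $\iota_n(\Lambda_n)=\Lambda_*$ is a fixed subgroup of $\Pi$. Then the index $k=[Z_n:[\Lambda_n,\Lambda_n]]$ does not depend on $n$. Fix $a\in\Lambda\setminus Z$. For $y\in\Lambda_n$, normality gives $[a,y]\in Z_n$, and so
\begin{equation}
[a^k,y]=[a,y]^k\in[\Lambda_n,\Lambda_n].
\end{equation}
The commutator is a unimodular pairing on $\Lambda_n/Z_n\cong\Z^2$ with values in $[\Lambda_n,\Lambda_n]\cong\Z$. Hence some $g_n\in\Lambda_n$ satisfies $[g_n,y]=[a^k,y]$ for all $y\in\Lambda_n$. This means that $g_n=a^kz_n$ with $z_n\in Z$. For fixed $n$ we have $|z_n^j|=O(\sqrt j)$, because of the identity $[y^j,y'^j]=[y,y']^{j^2}$ in $\Lambda$. So (\ref{short}) gives
\begin{equation}\label{stable}
\lim_{j\to\infty}\frac1j\,d\big(x_n,\iota_n(g_n)^jx_n\big)\le\varepsilon_nk|a| .
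\end{equation}
The limit does not depend on the base point. The element $\iota_n(g_n)$ has non-zero image in the quotient $\Z^2$ of $\Lambda_*$ by its centre. Its $j$-th power thus has word length at least $cj$ in $\Lambda_*$, with $c>0$ independent of $n$. By the \v{S}varc--Milnor lemma, the left side of (\ref{stable}) is bounded below by a positive constant. This contradicts $\varepsilon_n\to0$.
\end{proof}

In particular there is no refinable minisuperspace on $S^3$, on $S^2\times S^1$, or on a hyperbolic manifold. In this class of lattices, the difficulty with the $k=+1$ model noted in \cite{KL} cannot be removed by a better choice of cell complex. The same holds for Bianchi IX and for the compact Kantowski--Sachs and $k=-1$ models.

\subsection{Compatible continuum data}\label{s33}

In \cite{KL} the lattice symmetries are chosen among the symmetries of given continuum data. Under this further assumption the Bianchi type is determined too.

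\begin{prop}\label{prop}
Consider a refinable minisuperspace in which each $S_n$ is open in a symmetric sector $\Mb_{\Phi_n}$. Suppose that the action of each $\Psi_n$ on $X_n$ is induced by an action on $\tilde\sigma$ preserving the lift of one fixed pair $(q,K)$, a metric and an extrinsic curvature on $\sigma$. Then $q$ and $K$ lift to left invariant tensors on $\R^3$ or on the Heisenberg group. The data are thus of Bianchi type I or II.
\end{prop}

\begin{proof}
The isometries of $\tilde\sigma$ that preserve $K$ form a Lie group acting properly. Each $\Psi_n$ is a discrete subgroup, since cell stabilisers are finite. By Lemma \ref{lem:orbits}, the connected graph $\Psi_n\backslash\tilde\gamma_n$ has at most $D$ edges. So every $\Psi_n$-orbit is $O(\varepsilon_n)$-dense in $\tilde\sigma$. A subsequence of the $\Psi_n$ converges in the Chabauty topology, and by properness the limit acts transitively. So does its identity component $\mathcal N$. By the Zassenhaus lemma, the identity component of a limit of discrete subgroups is nilpotent \cite[\S4.1]{Thurston}. A point stabiliser in $\mathcal N$ is compact, hence central, hence trivial by transitivity. So $\tilde\sigma\cong\mathcal N$ is a simply connected nilpotent Lie group of dimension three.
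\end{proof}

\section{Bianchi II Model on a Graph}\label{sec:4}

Bianchi I was realised in \cite{KL}. We now realise the only other type allowed by Proposition \ref{prop}. We build a six-valent lattice in subsection \ref{s41}, find its symmetric sector in subsection \ref{s42}, and restrict Thiemann's constraint in subsection \ref{s43}.

\subsection{The cell complex}\label{s41}

Fix an integer $\nu\ge1$, and let $\Nil$ be $\R^3$ with the product
\begin{equation}
(x,y,z)(x',y',z')=\big(x+x',\,y+y',\,z+z'+\tfrac\nu2(xy'-yx')\big).
\end{equation}
The left invariant frame $U_1=\partial_x-\frac\nu2y\partial_z$, $U_2=\partial_y+\frac\nu2x\partial_z$, $U_3=\partial_z$ satisfies $[U_1,U_2]=\nu U_3$. We denote the dual coframe by $\vartheta^l$. Let $\Pi$ be generated by the three unit vectors. Then $\sigma=\Pi\backslash\Nil$ is a closed Nil manifold of coordinate volume one.

Let $N$ be a multiple of $\nu$, and put
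\begin{equation}
\mu_1=\mu_2=\mu=1/N,\qquad\mu_3=\nu\mu^2,\qquad a_{\pm l}=\exp(\pm\mu_lU_l).
\end{equation}
The $a_l$ generate a discrete group $\Lambda$ that contains $\Pi$ with index $(\mu_1\mu_2\mu_3)^{-1}$. For $i,j,k\in\{\pm1,\pm2,\pm3\}$, let $\epsilon(i,j,k)=\operatorname{sgn}(ijk)\,\epsilon_{|i||j||k|}$. Then
\begin{equation}\label{relation}
a_i\,a_j\,a_3^{-\epsilon(i,j,3)}\,a_i^{-1}a_j^{-1}=1 .
\end{equation}
Let $R_l$ reverse the two coordinates other than the $l$-th. The $R_l$ are automorphisms of $\Nil$ and of $\Lambda$, and together with the identity they form a group $\mathcal R$ of order four.

\begin{lm}\label{lem:cells}
There is a lattice $X_N$ on $\sigma$, invariant under $\Lambda\rtimes\mathcal R$, whose dual graph is the Cayley graph with vertices $v\in\Lambda$ and edges $(v,i)$ from $v$ to $va_i$. Its mesh is $O(\mu)$, and its complexity is independent of $N$.
\end{lm}

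\begin{proof}
Rescale the coordinates by $\mu_1,\mu_2,\mu_3$. The $a_l$ become unit vectors and the product takes the form with $\nu=1$. On the square $Q=[-\frac12,\frac12]^2$ with its corners removed, define
\begin{equation}
u(x,y)=\frac{xy}{2}\,\frac{t-s}{t+s},\qquad s=\tfrac14-x^2,\quad t=\tfrac14-y^2 .
\end{equation}
This function is odd in each variable and satisfies $u(\pm\frac12,y)=\pm y/4$ and $u(x,\pm\frac12)=\mp x/4$. Let $c$ be the closure of the set $|z-u(x,y)|\le\frac12$ over this domain. It is $\mathcal R$-invariant. Left multiplication by $a_1$ and $a_2$ shifts $z$ by $y/2$ and $-x/2$ respectively. So each of them maps one side face of $c$ exactly onto the opposite one, while $a_3$ maps the bottom face onto the top face. The translates $vc$ therefore fill the columns over the integer translates of $Q$ and meet face to face. The neighbours of $vc$ are the six cells $va_ic$.

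It remains to check regularity at the corners. Near a corner, use $t+s$ and $(t-s)/(t+s)$ as coordinates. They show that the closure of the graph of $u$ is a closed disc, whose boundary contains the vertical segment $|z|\le\frac18$ over each corner. Take as 0-cells the points of the corner lines with $z\in\frac18+\frac14\Z$; this set is invariant. Take as 1-cells the vertical segments between them and the non-vertical sides of the side faces. Adjacent side faces of $c$ meet in the segment $|z|\le\frac38$ of a corner line. So the four of them form an annulus, which the top and bottom discs close to an embedded sphere. This sphere is semialgebraic, hence tame, and $c$ is a closed ball by the Schoenflies theorem.

The rescaled complex does not depend on $N$. In the original coordinates $c$ has diameter $O(\mu)$ for a fixed left invariant metric, and all 3-cells are congruent to it.
\end{proof}

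\subsection{Symmetry group and restricted phase space}\label{s42}

The matrices $q_l=2\tau_l=\exp(\pi\tau_l)\in SU(2)$ multiply like the quaternion units. Let $\Phi_{II}$ be generated by $\Lambda$ and by the $R_l$, each combined with the constant gauge transformation $q_l$. This lift of the rotations is the one used for Bianchi I in \cite{KL}. Write $\Mb_{II}$ for the sector.

\begin{lm}\label{lem:sector}
The sector $\Mb_{II}$ consists of the configurations
\begin{equation}\label{sector}
h(v,\pm l)=e^{\pm\theta_l\tau_l},\qquad P(v,\pm l)=\pm\frac{\mu_1\mu_2\mu_3}{\mu_l}\,p_l\tau_l,\qquad\theta_l=\mu_lc_l\in\R/4\pi\Z,
\end{equation}
with $p_l\in\R$. On it $\omega_\gamma=\lambda^{-1}\sum_ldp_l\wedge dc_l$, so that $\{p_l,c_{l'}\}=\lambda\delta_{ll'}$.
\end{lm}

\begin{proof}
Invariance under $\Lambda$ makes the variables independent of $v$. The rotation $R_l$ fixes the edge leaving the identity in direction $l$. So the holonomy and the flux of this edge commute with $q_l$, which gives (\ref{sector}). Conversely, for $k\ne l$ the rotation $R_k$ exchanges the directions $l$ and $-l$, while $q_k\tau_lq_k^{-1}=-\tau_l$. So every configuration (\ref{sector}) is invariant. By (\ref{potential}), an edge in direction $l$ has $\xi_e=\lambda^{-1}\mu_1\mu_2\mu_3\,p_l\,dc_l$, and $\gamma$ has $(\mu_1\mu_2\mu_3)^{-1}$ such edges.
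\end{proof}

The holonomies (\ref{sector}) are those of the Bianchi II connection $\sum_lc_l\tau_l\vartheta^l$ along the integral curves of the $U_l$. The $p_l$ correspond to the densitised triad $\sum_lp_l\tau_lU_l$.

\subsection{Constraints}\label{s43}

Let $\square_{v,ij}$ be the closed loop that starts at $v$ and follows the word (\ref{relation}). It is a pentagon if $\{|i|,|j|\}=\{1,2\}$, and a square for the other pairs of axes. For a smooth connection with curvature $F$, its holonomy is $1+\mu_{|i|}\mu_{|j|}(F(U_i,U_j)+O(\mu))$, where $U_{-l}=-U_l$. This is the property of plaquettes on which Thiemann's regularisation rests. We use these loops in the vacuum constraint of \cite{QSD,KL}. With $T_f(v,i)=h(v,i)\{h(v,i)^{-1},f\}$, it reads $C=C_E+C_L$, where
\begin{align}
V(v)&=\Big|\frac1{48}\sum_{i,j,k}\epsilon(i,j,k)\,\epsilon_{IJK}P^I(v,i)P^J(v,j)P^K(v,k)\Big|^{1/2},\\
C_E(v)&=-\frac1{2\kappa^2\beta}\sum_{i,j,k}\epsilon(i,j,k)\Tr\Big[\big(h(\square_{v,ij})-h(\square_{v,ij})^{-1}\big)T_V(v,k)\Big],\label{CE}\\
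C_L(v)&=\frac{8(1+\beta^2)}{\kappa^4\beta^7}\sum_{i,j,k}\epsilon(i,j,k)\Tr\big[T_K(v,i)\,T_K(v,j)\,T_V(v,k)\big],\label{CL}
\end{align}
and $K(v)=\{C_E(v),V\}$. Symbols without an argument denote sums over the vertices of $\gamma$.

These densities are local and gauge invariant, and they are smooth where no $V(v)$ vanishes. The group $\Lambda\rtimes\mathcal R$ preserves $\epsilon(i,j,k)$ and permutes the loops. So $V$, $C_E$, $K$ and $C_L$ are $\Phi_{II}$-covariant.

To state the result, let $w=\cos\theta_1\cos\theta_2+\cos\theta_1+\cos\theta_2-1$ and define
\begin{equation}\label{F}
F_1=\frac{\sin\theta_2\sin\theta_3}{\mu\mu_3},\qquad F_2=\frac{\sin\theta_3\sin\theta_1}{\mu\mu_3},\qquad F_3=\frac{\sin\theta_1\sin\theta_2\cos\frac{\theta_3}2-w\sin\frac{\theta_3}2}{\mu^2}.
\end{equation}
With $\partial_l=\partial/\partial c_l$, put
\begin{equation}\label{Kl}
\begin{aligned}
\mathcal K_1&=\tfrac12\Big(\partial_2F_3+\partial_3F_2+\frac{p_2}{p_3}\,\partial_3F_3\Big),\qquad
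\mathcal K_2=\tfrac12\Big(\partial_3F_1+\partial_1F_3+\frac{p_1}{p_3}\,\partial_3F_3\Big),\\
\mathcal K_3&=\tfrac12\Big(\partial_1F_2+\partial_2F_1-\frac{p_1p_2}{p_3^2}\,\partial_3F_3\Big).
\end{aligned}
\end{equation}
Below, $\sum_{\rm cyc}$ runs over the cyclic permutations $(i,j,k)$ of $(1,2,3)$.

\begin{tm}[Bianchi II on a Graph]\label{thm:II}
Consider the region $p_1,p_2,p_3>0$ of $\Mb_{II}$.
\begin{enumerate}
\item[(a)] For every $N$, the flow of $C$ on $\M_\gamma$ is tangent to this region and is generated there by
\begin{equation}\label{CII}
C|_{\Mb_{II}}=\frac2\kappa\sum_{\rm cyc}\sqrt{\frac{p_ip_j}{p_k}}\,\Big[F_k-\frac{1+\beta^2}{\beta^2}\,\mathcal K_i\mathcal K_j\Big].
\end{equation}
\item[(b)] The Gauss constraints vanish there. So does every vector constraint in the sense of \cite{KL}, that is, every covariant family of real functions with $\mathcal D(e^{-1})=-\mathcal D(e)$. All $C(v)$ vanish if and only if the conserved quantity (\ref{CII}) does.
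\item[(c)] On compact sets of $(c,p)$, the function (\ref{CII}) and all its derivatives differ from those of the Bianchi II constraint of general relativity by $O(\mu^2)$. On every compact time interval of a continuum trajectory, the lattice trajectory with the same initial $(c,p)$ differs from it by $O(\mu^2)$.
\end{enumerate}
\end{tm}

\begin{proof}
(a) By Theorem \ref{thm:restriction} we only need to restrict $C$, and all brackets with $V$ and $K$ may be computed on $\Mb_{II}$. From (\ref{sector}) we get $V=\sqrt{p_1p_2p_3}$ and
\begin{equation}\label{T}
T_f(v,\pm l)=\pm\lambda\mu_l\frac{\partial f}{\partial p_l}\,\tau_l,\qquad f=V,K .
\end{equation}
Write $h_l=e^{\theta_l\tau_l}=\mathsf c_l+\mathsf s_lq_l$, with $\mathsf c_l=\cos\frac{\theta_l}2$ and $\mathsf s_l=\sin\frac{\theta_l}2$. The pentagon has holonomy $h(\square_{12})=h_1h_2h_3^{-1}h_1^{-1}h_2^{-1}$. Conjugation by $h_1$ rotates the $(q_2,q_3)$-plane by $\theta_1$, so
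\begin{equation}
\begin{aligned}
h_1h_2h_3^{-1}h_1^{-1}={}&\mathsf c_2\mathsf c_3-\mathsf s_2\mathsf s_3\,q_1+(\mathsf s_2\mathsf c_3\cos\theta_1+\mathsf c_2\mathsf s_3\sin\theta_1)\,q_2\\
&+(\mathsf s_2\mathsf c_3\sin\theta_1-\mathsf c_2\mathsf s_3\cos\theta_1)\,q_3 .
\end{aligned}
\end{equation}
After multiplication on the right by $\mathsf c_2-\mathsf s_2q_2$, the coefficient of $q_3$ is
\begin{equation}
\mathsf c_2\mathsf s_2\mathsf c_3\sin\theta_1-\mathsf s_3(\mathsf c_2^2\cos\theta_1-\mathsf s_2^2)=\tfrac12\mu^2F_3 .
\end{equation}
For the squares, set $\theta_3=0$ in this computation and permute the indices cyclically. Thus, for cyclic $(i,j,k)$,
\begin{equation}\label{trace}
\Tr\big[(h(\square_{ij})-h(\square_{ij})^{-1})\tau_k\big]=-\mu_i\mu_jF_k .
\end{equation}
Exchanging $i$ and $j$ inverts the loop. Reversing the direction $i$ replaces $\theta_i$ by $-\theta_i$ and, for a pentagon, also $\theta_3$ by $-\theta_3$. Each of these operations changes the sign of (\ref{trace}). So the sixteen terms of (\ref{CE}) with a given $|k|$ are equal. Summing over the vertices gives
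\begin{equation}\label{CEbar}
C_E=\frac{16\lambda}{2\kappa^2\beta}\sum_kF_k\frac{V}{2p_k}=\frac2\kappa\sum_k\frac V{p_k}F_k .
\end{equation}
It follows that
\begin{equation}
K=\{C_E,V\}=-\lambda\sum_l\partial_lC_E\,\frac V{2p_l}=-\frac\beta2\sum_{k,l}\frac{p_1p_2p_3}{p_kp_l}\,\partial_lF_k .
\end{equation}
Since $\partial_1F_1=\partial_2F_2=0$, this gives $\partial K/\partial p_l=-\beta\mathcal K_l$. Insert (\ref{T}) into (\ref{CL}) and use $\Tr(\tau_I\tau_J\tau_K)=-\frac14\epsilon_{IJK}$. Again sixteen terms coincide for each $|k|$, and
\begin{equation}\label{CLbar}
C_L=-4\lambda^3\beta^2\,\frac{8(1+\beta^2)}{\kappa^4\beta^7}\sum_{\rm cyc}\mathcal K_i\mathcal K_j\frac V{2p_k}=-\frac2\kappa\,\frac{1+\beta^2}{\beta^2}\sum_{\rm cyc}\frac V{p_k}\mathcal K_i\mathcal K_j .
\end{equation}
The sum of (\ref{CEbar}) and (\ref{CLbar}) is (\ref{CII}).

(b) Opposite fluxes in (\ref{sector}) cancel, so $G=0$. For $k\neq l$, the map $g\mapsto a_lR_k(g)$ reverses the edge from the identity to $a_l$. Hence $\mathcal D(e)=\mathcal D(e^{-1})=-\mathcal D(e)$ on the sector. As $\Lambda$ is transitive on vertices, all $C(v)$ are equal.

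(c) Substitute $\theta_l=\mu_lc_l$ and $\mu_3=\nu\mu^2$ in (\ref{F}). The $F_k$ become entire functions of $(\mu,c)$ that are even in $\mu$. Their values at $\mu=0$ are
\begin{equation}
F_1^0=c_2c_3,\qquad F_2^0=c_3c_1,\qquad F_3^0=c_1c_2-\nu c_3 .
\end{equation}
Since $d\vartheta^3=-\nu\,\vartheta^1\wedge\vartheta^2$, these are the curvature components of $\sum_lc_l\tau_l\vartheta^l$. At $\mu=0$, (\ref{Kl}) gives $\mathcal K_l=c_l-\Gamma_l$ with
\begin{equation}
\Gamma_1=\frac{\nu p_2}{2p_3},\qquad\Gamma_2=\frac{\nu p_1}{2p_3},\qquad\Gamma_3=-\frac{\nu p_1p_2}{2p_3^2}.
\end{equation}
The forms $\Gamma^l=\Gamma_l\vartheta^l$ solve $de^I+\epsilon_{IJK}\Gamma^J\wedge e^K=0$ for the co-triad $e^l=(V/p_l)\vartheta^l$. So they are the spin connection, and $K_l=(c_l-\Gamma_l)/\beta$ is the extrinsic curvature. The value of (\ref{CII}) at $\mu=0$ is therefore
\begin{equation}
\frac2\kappa\sum_{\rm cyc}\frac{p_ip_j}{V}\big[F^0_k-(1+\beta^2)K_iK_j\big],
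\end{equation}
which is the Ashtekar--Barbero scalar constraint on diagonal Bianchi II data. Evenness in $\mu$ gives the error $O(\mu^2)$, with all derivatives. By Lemma \ref{lem:sector} the symplectic form is the continuum one for every $N$. The Hamiltonian vector fields thus differ by $O(\mu^2)$ near a compact piece of trajectory, and Gr\"onwall's inequality completes the proof.
\end{proof}

\begin{remark}
As a check, take all $\mu_l$ equal and drop the factor $h_3^{-1}$ from the pentagon. Then $F_3=\sin\theta_1\sin\theta_2/\mu^2$ and $\mathcal K_1=\sin\theta_1(\cos\theta_2+\cos\theta_3)/2\mu$, and cyclically. Formula (\ref{CII}) becomes the Bianchi I constraint of \cite{KL}. In Bianchi II, the spin connection is produced by Thiemann's brackets through the term $\partial_3F_3$, which comes from the fifth side of the pentagon.
\end{remark}

\section{Conclusion}

\subsection{Summary: the reach of symmetry restriction}

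For gravity on a graph, we have extended the sufficient condition of \cite{KL} to a necessary and sufficient one, and determined where it yields cosmological models.
\begin{itemize}
\item At regular points, the submanifolds preserved by all admissible Hamiltonians are built from fixed sets of symmetries of the universal cover and level sets of the Gauss constraint.
\item With non-vanishing fluxes and bounded complexity, their dimension can stay bounded under refinement exactly on flat and Nil manifolds. Global symmetries achieve this only on the torus.
\item Bianchi II is an exact six dimensional sector of Thiemann's constraint, with Hamiltonian (\ref{CII}) and a continuum limit of second order.
\end{itemize}

\subsection{Outlook}

The obstruction in Theorem \ref{thm:class} concerns cell decompositions of bounded complexity and sectors that survive the changes of regularisation in Remark \ref{rem:range}. It does not exclude coarse lattices, sectors whose dimension grows under refinement, or a constraint tuned to one family of solutions. For the excluded manifolds it would be useful to know how fast the dimension must grow. The convergence in Theorem \ref{thm:II} is a statement within the sector. The stability of this sector under inhomogeneous perturbations, and its quantum counterpart, are not treated here.

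\end{document}
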